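\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={\roman*.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\fil}{\mathrm{fil}}
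\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Dgr}{D^{\mathrm{gr}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mapsu}{\underline{Maps}}

\title[Higher differentials of the HKR spectral sequence]{Steenrod operations and the higher differentials of the Hochschild-Kostant-Rosenberg spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mundinger showed that the Hochschild-Kostant-Rosenberg spectral sequence of a smooth variety $X$ in characteristic $p$ has no differentials before page $p$, and computed $d_p$ when $X$ lifts to $W_2(k)$. We extend both statements to page $n(p-1)+1$ for every $n$. If $X$ lifts to $W_{n+1}(k)$ with free Hodge cohomology modulo $p^n$, then the earlier differentials vanish, and the differential on this page is obtained by conjugating the $n$th Bockstein by a total Steenrod operation. The bound is sharp. For varieties without a lift, we give a formula for $d_p$ in general, and a crystalline version of the formula on later pages. When the torsion is arbitrary, we show that the lengths of the differentials dominate the exponents of the torsion.
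\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In positive characteristic, the Hochschild homology of a smooth variety can be smaller than its Hodge cohomology. The difference is measured by a spectral sequence, whose first possible differential is known for liftable varieties. This paper treats the later differentials, and varieties that do not lift.

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$ and $W_n=W/p^n$, and let $X/k$ be a smooth variety. The \emph{Hochschild-Kostant-Rosenberg (HKR) spectral sequence} is
\[ E_2^{i,-j}=H^i(X,\Omega^j_{X/k})\implies \HH_{j-i}(X/k). \]
Antieau, Bhatt, and Mathew showed that it need not degenerate \cite{ABM21}. Mundinger \cite[Theorem A]{Mun} proved that $d_r=0$ for $r<p$. He also constructed a map $V:\Omega^1[1]\to\Omega^p[p]$ and proved that $d_p=[V,\beta]$ if $X$ has a lift to $W_2$ with Bockstein $\beta$. Because of the Adams operations, differentials can occur only on the pages $n(p-1)+1$ \cite[Theorem 5.2.1]{Mun}.

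Our first result extends Mundinger's theorem to each of these pages. The automorphism $x\mapsto x+sx^p$ of the additive formal group acts on Hodge cohomology by a ring automorphism $P_s=\sum s^aP^a$, where
\[ P^a:H^i(X,\Omega^j)\to H^{i+a(p-1)}(X,\Omega^{j+a(p-1)}),\qquad P^0=1,\quad P^1=V \]
(Definition \ref{def:P}). Write $P_s^{-1}=\sum s^a\bar P^a$.

\begin{theoremalpha}\label{thmA}
Let $n\geq1$, and suppose that $X$ has a lift $X_n/W_n$ all of whose Hodge cohomology groups are free $W_n$-modules.
\begin{enumerate}
\item The HKR differential $d_r$ is zero for $r\le n(p-1)$.
\item If $X_n$ lifts to $W_{n+1}$, and $\beta_n:H^i(X,\Omega^j)\to H^{i+1}(X,\Omega^j)$ is the $n$th Bockstein of that lift, then
\[ d_{n(p-1)+1}=\sum_{a=0}^n P^a\,\beta_n\,\bar P^{n-a}. \]
\item If $k$ is algebraically closed, then for every $n$ there is a smooth projective scheme over $W$ whose reduction modulo $p^n$ satisfies the hypothesis and whose special fiber has $d_{n(p-1)+1}\neq0$.
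\end{enumerate}
\end{theoremalpha}

For $n=1$ the hypothesis is empty, and parts i and ii give Mundinger's vanishing theorem and his formula for $d_p$. For $n<p$ the formula reads $\operatorname{ad}(V)^n(\beta_n)/n!$. For instance, $d_{2p-1}=\frac12[V,[V,\beta_2]]$ when $p$ is odd. Letting $n\to\infty$ recovers the observation of Antieau and Vezzosi that a lift to $W$ with torsion-free Hodge cohomology forces degeneration \cite[Remark 1.6]{AV20}.

The second result requires no lift. Put $k'=k\otimes^L_\Z\Fp$, viewed as an $\Fp$-algebra through the second factor, and let $V'$ be the operation $P^1$ of the smooth $k'$-scheme $X\otimes^L_\Z\Fp$. Let $\rho:\Omega^j\to\Omega^j\otimes^L_\Z\Fp$ be reduction, and let $\delta:\Omega^j\otimes^L_\Z\Fp\to\Omega^j[1]$ be the integral Bockstein. The operations $P^a$ also act on de Rham cohomology, where they raise degree by $2a(p-1)$.

\begin{theoremalpha}\label{thmB}
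Let $X/k$ be any smooth variety.
\begin{enumerate}
\item The HKR differential on page $p$ is $d_p=-\delta\circ V'\circ\rho$.
\item Suppose that $H^*_{\crys}(X/W_n)$ is free over $W_n$, and let $\beta_n$ be the $n$th crystalline Bockstein on $H^*_{\dR}(X/k)$. In the de Rham--$\HP$ spectral sequence, $d_r=0$ for $r\le n(p-1)$, and $d_{n(p-1)+1}=\sum_{a=0}^n P^a\beta_n\bar P^{n-a}$.
\item Suppose in addition that the Hodge--de Rham spectral sequence degenerates. Then the HKR differentials $d_r$ vanish for $r\le n(p-1)$. The operator in ii raises the Hodge filtration by $n(p-1)$, and its associated graded is the HKR differential $d_{n(p-1)+1}$.
\end{enumerate}
\end{theoremalpha}

For $n=1$, part ii applies to every $X$. Mundinger asks whether his theorem extends to the three spectral sequences that accompany the HKR spectral sequence \cite[\S1, \S5.5]{Mun}, and this answers the question for one of them. The limiting case $n=\infty$ of part iii, for proper $X$, is a degeneration criterion of Moore \cite[\S1.1]{Moo26}.

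The third result drops the freeness hypothesis. Call $(r-1)/(p-1)$ the \emph{length} of $d_r$. We list lengths in increasing order, repeating each according to the rank of $d_r$. The \emph{exponents} of a torsion module $\bigoplus W/p^{a_i}$ are the numbers $1\le a_1\le a_2\le\cdots$. Both lists are continued by $\infty$. The group $H^i(X,\Omega^j)$ has \emph{degree} $i-j$.

\begin{theoremalpha}\label{thmC}
Let $X/k$ be smooth and proper, and let $l\geq1$.
\begin{enumerate}
\item Let $\tilde X/W$ be a smooth proper lift. Let $b_1\le b_2\le\cdots$ be the lengths of the HKR differentials leaving degree $q$, and let $a_1\le a_2\le\cdots$ be the exponents of the torsion in the Hodge cohomology of $\tilde X$ in degree $q+1$. Then
\[ b_1+\dots+b_l\geq a_1+\dots+a_l. \]
If the right side is a finite number $\alpha$, then the coefficient of $s^\alpha$ in
\[ \wedge^lP_s\circ\beta^{(l)}\circ\wedge^lP_s^{-1} \]
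is $d^{(l)}$ when equality holds, and is zero otherwise. Here $\beta^{(l)}$ and $d^{(l)}$ are the exterior products of the first $l$ Bocksteins and of the first $l$ HKR differentials, as defined in \S\ref{sec:smith}.
\item Without assuming a lift, let $b_i$ be the lengths of all HKR differentials, let $a_i$ be the exponents of the torsion in $H^*_{\crys}(X/W)$, and let $\sigma$ be the sum of the ranks of the Hodge--de Rham differentials. Then
\[ b_1+\dots+b_{\sigma+l}\geq a_1+\dots+a_l. \]
\end{enumerate}
\end{theoremalpha}

Part i computes $d_{n(p-1)+1}$ whenever each earlier differential has the same rank as the corresponding Bockstein (Remark \ref{rem:ranks}). One might hope that Bocksteins and Steenrod operations determine every differential, with no hypothesis at all. Proposition \ref{prop:nogo} shows that this is false.

As in \cite{Mun}, the main tool is the filtered circle of Moulinos, Robalo, and To\"en \cite{MRT22} and Raksit \cite{Rak20}, which is built from the formal group law $x+y+\lambda xy$. Mundinger computes its first nontrivial deformation class and shows that the class is a Bockstein. We use the entire logarithm of the formal group instead. The logarithm becomes integral after adjoining the single element $s=\lambda^{p-1}/p$, and modulo $(p,\lambda)$ it is $x+sx^p$. The HKR filtration therefore splits once $s$ is adjoined, and the theorems follow by keeping track of denominators.

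This argument is modeled on topology. The splitting plays the role of Adams's integrality theorem for the Chern character \cite{Ada61}. Proposition \ref{prop:multiples}, which contains Theorem \ref{thmB}.i, is the analogue of the formulas of Atiyah--Hirzebruch \cite{AH62} and Buchstaber \cite{Buc70} for differentials in $K$-theory. The link between Steenrod operations and automorphisms of the additive group goes back to Milnor's calculation \cite{Mil58}. Steenrod operations on motivic and syntomic cohomology in characteristic $p$ are constructed by other methods in \cite{AE25,CF25}, and we do not use them. Our crystalline construction adapts that of Petrov and Vologodsky \cite{PV19}, which builds on work of Bhatt \cite{Bha12}.

The splitting and its first consequences are in \S\ref{sec:log}, the crystalline results in \S\ref{sec:crys}, and the examples in \S\ref{sec:ex}. Some remaining questions are collected in \S\ref{sec:future}.

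\section{Preliminaries}

\subsection{Conventions}

Varieties are separated and of finite type, and lifts are flat. Categories are $\infty$-categories and functors are derived. Rings are discrete unless they are called animated. We refer to internal gradings as \emph{weights} and to cohomological gradings as \emph{degrees}. For a graded ring $R$, we write $\Dgr(R)$ for the derived category of graded modules, and $M(j)$ for $M$ with its weights raised by $j$. For $X$ smooth over $A$, put
\[ \Hdg(X/A)=\bigoplus_j R\Gamma(X,\Omega^j_{X/A})[j](j). \]
Bocksteins are always computed on this complex, by lifting a cocycle, applying the differential, and dividing by a power of $p$. This fixes their signs.

\subsection{Filtrations and minimal models}\label{sec:min}

A filtered complex of $A$-modules is an object $M\in\Dgr(A[\lambda])$, where $\lambda$ has weight $-1$. Its associated graded is $M_0=M/\lambda$. We number its spectral sequence so that $E_2=H^*(M_0)$ and $d_r$ raises weight by $r-1$.

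For $r\le m+1$, the differential $d_r$ depends only on $M/\lambda^{m+1}$. Represent this object by a K-projective complex $(C[\lambda]/\lambda^{m+1},D)$ with $C$ free over $A$. If $y$ is homogeneous and
\begin{equation}\label{eq:ss}
Dy\equiv\lambda^{r-1}z \pmod{\lambda^r},
\end{equation}
then the class of $y$ modulo $\lambda$ survives to $E_r$, and $d_r$ sends it to the class of $z$.

\begin{lemma}\label{lem:min}
Let $R$ be a graded ring with a nilpotent homogeneous ideal $\mathfrak m$ such that $R/\mathfrak m=k$. Every object of $\Dgr(R)$ has a \emph{minimal model}: a K-projective complex of free graded modules whose differential is zero modulo $\mathfrak m$. Every equivalence between minimal models is represented by an isomorphism of complexes.
\end{lemma}

\begin{proof}
Take a semifree resolution $F$, and write $F/\mathfrak mF=H\oplus U\oplus dU$, with $d$ zero on $H$ and injective on $U$. Lift a basis of $U$ to elements $u_i\in F$. Since $\mathfrak m$ is nilpotent, the $u_i$, the $du_i$, and lifts of a basis of $H$ form a basis of $F$. The $u_i$ and $du_i$ span a contractible, termwise split subcomplex, and the quotient is a minimal model. An equivalence between minimal models is represented by a chain map. This map is bijective modulo $\mathfrak m$, hence bijective.
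\end{proof}

Let $K\in\Dgr(W_N)$ have minimal model $(C,D_0)$, and let $n\le N$. A complex with free cohomology is equivalent to its cohomology. By the lemma, therefore, $H^*(K\otimes W_n)$ is free if and only if $p^n$ divides $D_0$. If this holds and $n<N$, then the \emph{$n$th Bockstein} is the endomorphism $\beta_n=D_0/p^n$ of $C/p=H^*(K\otimes k)$.

\subsection{Elementary divisors}\label{sec:smith}

Let $\OO$ be a discrete valuation ring with uniformizer $\pi$. Let $(C,\partial)$ be a complex of finite free $\OO$-modules with $\partial\equiv0$ modulo $\pi$, and put $H=C/\pi$. Fix a degree $q$. Choose bases $u_i$ of $C^q$ and $u_i'$ of $C^{q+1}$ such that $\partial u_i=\pi^{e_i}u_i'$, where $e_1\le e_2\le\cdots$ and $\pi^\infty=0$.

The $e$th differential $\partial_e$ of the $\pi$-adic spectral sequence is defined on the span of the $u_i$ with $e_i\geq e$, and takes values modulo the $u_i'$ with $e_i<e$. It sends $u_i$ to $u_i'$ if $e_i=e$, and to zero if $e_i>e$. If $e_l<\infty$, then the largest power of $\pi$ dividing $\wedge^l\partial$ is $\pi^{e_1+\dots+e_l}$, and we put
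\[ \partial^{(l)}=\pi^{-(e_1+\dots+e_l)}\wedge^l\partial\ :\ \wedge^lH^q\to\wedge^lH^{q+1}. \]
These maps determine the differentials. Indeed, if $e_l<e_{l+1}=e<\infty$, then
\begin{equation}\label{eq:wedge}
\partial^{(l+1)}(\omega\wedge x)=\partial^{(l)}(\omega)\wedge\partial_e(x)
\end{equation}
for all $\omega\in\wedge^lH^q$ and all $x$ in the domain of $\partial_e$.

We write $\beta^{(l)}$ for $\partial^{(l)}$ when $(\OO,\pi)=(W,p)$ and $C$ is a minimal model of $\Hdg(\tilde X/W)$. In this case the $e_i$ are the exponents of the torsion in degree $q+1$. We write $d^{(l)}$ when $(\OO,\pi)=(k[\![\lambda]\!],\lambda)$ and $C$ is a minimal model of the HKR filtration. In this case the $e_i$ are $p-1$ times the lengths.

\section{The logarithm on the filtered circle}\label{sec:log}

\subsection{Hochschild homology and formal groups}

Let $R$ be a graded $\Zp$-algebra, and let $\mu\in R$ have weight $-1$. Write $G_\mu$ for the formal group with law $x+y+\mu xy$, where $x$ and $y$ have weight $1$. Let $\T_\mu=BG_\mu^\vee$ be the classifying stack of its Cartier dual. This is a commutative group stack over $\Spec R/\Gm$. The \emph{filtered circle} is $\T_\lambda$ over $\Zp[\lambda]$, and every $\T_\mu$ is pulled back from it.

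\begin{theorem}[{\cite[Theorem 1.2.4, Proposition 6.3.3]{MRT22}; see also \cite{Rak20}}]\label{thm:MRT}
Let $A$ be a $\Zp$-algebra and $S$ an animated $A$-algebra. The stack $\Mapsu(\T_\lambda,\Spec S)$ is relatively affine over $\Spec A[\lambda]/\Gm$. Its ring of functions $\HH_\fil(S/A)$ is Hochschild homology with the HKR filtration. The associated graded is $\bigoplus_j\wedge^jL_{S/A}[j](j)$, on which translation by $\T_0$ induces the de Rham differential.
\end{theorem}

Let $B$ be a graded animated $A\otimes R$-algebra. Mapping stacks commute with base change, so the ring of functions on $\Mapsu(\T_\mu,\Spec (S\otimes_AB))$ over $B$ is
\[ \HH^\mu(S/A)_B=\HH_\fil(S/A)\otimes_{A[\lambda],\,\lambda\mapsto\mu}B. \]
A homogeneous isomorphism $f:G_\mu\to G_{\mu'}$ over $R$ induces $\T_{\mu'}\simeq\T_\mu$, and hence an equivalence of algebras
\[ f^*:\HH^{\mu'}(S/A)_B\to\HH^\mu(S/A)_B. \]
It is natural in $S$, and compatible with composition and base change. This dependence on the formal group appears in \cite[\S6.3]{MRT22} and \cite{Mou24}.

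For a smooth, separated, quasi-compact $A$-scheme $X$, we take the limit over the intersections of the members of a finite affine cover. The limit is finite, so it also commutes with base change.

\subsection{Steenrod operations and the logarithm}

Give $s$ weight $1-p$. Then $x+sx^p$ is a homogeneous automorphism of $G_0$ over $\Fp[s]$.

\begin{definition}\label{def:P}
Let $A\to A'$ be a map to an animated $\Fp$-algebra. The \emph{total Steenrod operation} of $X_{A'}/A'$ is the automorphism
\[ P_s=\sum_a s^aP^a=(x+sx^p)^* \]
of $\Hdg(X/A)\otimes_AA'[s]$.
\end{definition}

Modulo $s^2$, this is the description of $V$ in \cite[Remark 3.4.2]{Mun}, so $P^1=V$. Composing power series gives $P_sP_{s'}=P_{s+s'}$ modulo $(s^p,s'^p)$. Hence $P^a=V^a/a!$ for $a<p$.

Let $\Lambda\subset\mathbb Q[\lambda]$ be the $\Zp$-subalgebra generated by $\lambda$ and $s=\lambda^{p-1}/p$. It is free over $\Zp$ with basis
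\[ \lambda_i=\lambda^i/p^{v(i)},\qquad v(i)=\lfloor i/(p-1)\rfloor,\qquad i\geq0. \]
The ordinary quotient $\Lambda/(p,\lambda)$ is $\Fp[s]$. The quotient map sends $\lambda_{a(p-1)}$ to $s^a$ and kills the other basis elements.

\begin{lemma}\label{lem:log}
The series $\log_\lambda(x)=\sum_{j\geq1}(-\lambda)^{j-1}x^j/j$ is an isomorphism $G_\lambda\to G_0$ over $\Lambda$. Its image over $\Fp[s]$ is $x+sx^p$.
\end{lemma}

\begin{proof}
Write $j=p^aj'$ with $j'$ prime to $p$. The coefficient of $x^j$ is a unit times $s^a\lambda^{j-1-a(p-1)}$. The exponent of $\lambda$ is nonnegative, and it is zero only for $j=1$ and $j=p$. The coefficient of $x^p$ is $(-1)^{p-1}s\equiv s$. That the series is a homomorphism can be checked over $\mathbb Q[\lambda]$.
\end{proof}

\begin{definition}
A \emph{logarithm} on $M\in\Dgr(A[\lambda])$ is an equivalence
\[ \Psi:M_0\otimes_{\Zp}\Lambda\to M\otimes_{\Zp[\lambda]}\Lambda \]
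in $\Dgr(A\otimes\Lambda)$ whose base change along $\Lambda\to\Zp$ is the identity of $M_0$. For $A'$ as above, the base change of $\Psi$ along $A\otimes\Lambda\to A'[s]$ is an automorphism of $M_0\otimes_AA'[s]$. We call it the Steenrod operation of $\Psi$ and again write it $P_s=\sum s^aP^a$.
\end{definition}

\begin{proposition}\label{prop:log}
The filtered complex $\HH_\fil(X/A)$ has a natural logarithm. For every $A'$, its Steenrod operation is the total Steenrod operation of $X_{A'}/A'$.
\end{proposition}

\begin{proof}
Take $\Psi=\log_\lambda^*$. Apply Lemma \ref{lem:log} and compatibility with base change.
\end{proof}

\subsection{Bocksteins}

We now read off differentials from a logarithm. The first statement needs no further hypothesis.

\begin{proposition}\label{prop:multiples}
Let $M\in\Dgr(\Zp[\lambda])$ have a logarithm, with Steenrod operation $P_s$ on $M_0\otimes\Fp[s]$. Let $\rho$ be reduction modulo $p$ and $\delta$ the integral Bockstein. For every homogeneous $x\in H^*(M_0)$ and every $n\geq1$, the class $p^{n-1}x$ survives to page $n(p-1)+1$, and
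\[ d_{n(p-1)+1}(p^{n-1}x)=-\delta P^n\rho(x). \]
\end{proposition}

\begin{proof}
Represent $M$ by a semifree complex $(C[\lambda],D)$, where $C$ is free over $\Zp$ and $D=\sum\lambda^iD_i$. Represent $\Psi$ by a chain map
\[ \textstyle\sum\lambda_i\Psi_i:(C\otimes\Lambda,D_0)\to(C\otimes\Lambda,D), \]
and represent $x$ by a $D_0$-cocycle. Then $\Psi_0x$ is cohomologous to $x$, and $D\Psi x=0$.

Put $m=n(p-1)$. Since $v(i)\le n-1$ for $i<m$, the element $y=p^{n-1}\sum_{i<m}\lambda_i\Psi_ix$ lies in $C[\lambda]$. Computing in $C\otimes\mathbb Q[\lambda]$, we find
\[ Dy=-p^{n-1}D\sum_{i\geq m}\lambda_i\Psi_ix\equiv-\lambda^m\,\frac{D_0\Psi_mx}{p}\pmod{\lambda^{m+1}}. \]
The reduction of $\Psi_mx$ modulo $p$ represents $P^n\rho(x)$. Now apply \eqref{eq:ss}.
\end{proof}

Next let $M\in\Dgr(W_N[\lambda])$ have a logarithm, and put $H=H^*(M_0\otimes k)$. Fix $m$, and choose a minimal model $(C[\lambda]/\lambda^{m+1},D)$ of $M/\lambda^{m+1}$. Its reduction $(C,D_0)$ modulo $\lambda$ is a minimal model of $M_0$. Its reduction $(H[\lambda]/\lambda^{m+1},\bar D)$ modulo $p$ computes the spectral sequence of $M\otimes k$ through page $m+1$.

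\begin{proposition}\label{prop:key}
Let $\alpha\le N$ and $m\geq\alpha(p-1)$. Suppose that $\wedge^lD_0=p^\alpha\tilde\beta$ for a homogeneous map $\tilde\beta:\wedge^lC^q\to\wedge^lC^{q+1}$, and let $\beta$ be the reduction of $\tilde\beta$ modulo $p$.
\begin{enumerate}
\item The map $\wedge^l\bar D$ on $\wedge^lH^q$ is divisible by $\lambda^{\alpha(p-1)}$.
\item If $\alpha<N$, then its coefficient of $\lambda^{\alpha(p-1)}$ equals the coefficient of $s^\alpha$ in $\wedge^lP_s\circ\beta\circ\wedge^lP_s^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda'$ be the quotient of $W_N\otimes\Lambda$ by its part of weight less than $-m$. It is an Artinian local algebra over $W_N[\lambda]/\lambda^{m+1}$, and it is free over $W_N$ on $\lambda_0,\dots,\lambda_m$. Both $(C\otimes\Lambda',D_0)$ and $(C\otimes\Lambda',D)$ are minimal. By Lemma \ref{lem:min}, the logarithm is represented by an isomorphism $\Psi$ between them, so
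\[ D=\Psi D_0\Psi^{-1}. \]
After base change to $k[s]/s^{v(m)+1}$, both differentials vanish. The image of $\Psi$ there is thus equal to the map that it induces on cohomology, which is $P_s$.

Write $\wedge^lD=\sum\lambda^iE_i$. Taking exterior powers over $\Lambda'$ gives
\[ \sum_{i\le m}p^{v(i)}\lambda_iE_i=p^\alpha\,(\wedge^l\Psi)\,\tilde\beta\,(\wedge^l\Psi)^{-1}. \]
Compare coefficients of $\lambda_i$. If $i<\alpha(p-1)$, then $v(i)<\alpha\le N$ and $p^{v(i)}E_i$ is divisible by $p^\alpha$. Hence $E_i$ is divisible by $p$. If $i=\alpha(p-1)$ and $\alpha<N$, then we may cancel $p^\alpha$ and reduce modulo $p$. The coefficient of $\lambda_i$ then becomes the coefficient of $s^\alpha$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmA}.i--ii, \ref{thmB}.i and \ref{thmC}.i}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thmA}.i--ii]
Let $N=n$ in part i and $N=n+1$ in part ii. Let $M$ be the filtered Hochschild homology of the lift to $W_N$, with the logarithm of Proposition \ref{prop:log}. By \S\ref{sec:min}, $D_0$ is divisible by $p^n$, and in part ii the quotient reduces to $\beta_n$. Apply Proposition \ref{prop:key} in every degree, with $l=1$ and $\alpha=n$. It shows that $\bar D$ is divisible by $\lambda^{n(p-1)}$, and in part ii that the coefficient of $\lambda^{n(p-1)}$ is $\sum_aP^a\beta_n\bar P^{n-a}$. Conclude by \eqref{eq:ss}.
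\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}.i]
Regard $\HH_\fil(X/k)$, with its logarithm, as a filtered complex over $\Zp$. Its Steenrod operation on $\Hdg(X/k)\otimes_\Z\Fp[s]$ is identified by Proposition \ref{prop:log}, with $A=k$ and $A'=k'$. In particular $P^1=V'$. Apply Proposition \ref{prop:multiples} with $n=1$.
\end{proof}

Note that $V'$ is not obtained from $V$ by base change along $k\to k'$, since this map does not respect the chosen $\Fp$-algebra structures.

\begin{proof}[Proof of Theorem \ref{thmC}.i]
Suppose first that $\alpha=a_1+\dots+a_l$ is finite. Take $N>\alpha$ and $M=\HH_\fil(\tilde X/W)\otimes W_N$. Take $m\geq\alpha(p-1)$ larger than every difference between weights occurring in $\wedge^*H^q$ and $\wedge^*H^{q+1}$, so that truncation affects no minor of $\bar D$. By \S\ref{sec:smith}, Proposition \ref{prop:key} applies with $\beta=\beta^{(l)}$. On the other hand, the leading term of $\wedge^l\bar D$ is
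\[ \lambda^{(p-1)(b_1+\dots+b_l)}\,d^{(l)}, \]
read as zero if $b_l=\infty$. Both assertions follow. If $a_l=\infty$, then $\wedge^lD_0=0$. The same argument then applies to every finite $\alpha$, and gives $b_l=\infty$.
\end{proof}

\begin{remark}\label{rem:ranks}
Suppose that in degree $q$ the maps $d_{i(p-1)+1}$ and $\beta_i$ have the same rank for each $i<n$. Let $l$ be the sum of these ranks. Then $a_i=b_i$ for $i\le l$, and the later entries of both lists are at least $n$. By Theorem \ref{thmC}.i, the rank of $d_{n(p-1)+1}$ is at most that of $\beta_n$. If $\beta_n\ne0$, the theorem decides whether $b_{l+1}=n$, and in that case it gives $d^{(l)}$ and $d^{(l+1)}$. Then \eqref{eq:wedge} gives $d_{n(p-1)+1}$.
\end{remark}

\section{Crystalline cohomology}\label{sec:crys}

When $X$ does not lift, its de Rham cohomology still does. In this section we put a logarithm on a corresponding lift of periodic cyclic homology.

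\subsection{The circle action}\label{sec:circle}

Let $\T=\T_\mu$ over $R$. Translation makes $\HH^\mu(S/A)_R$ a commutative algebra in $\QCoh(B\T)$, and the equivalences $f^*$ respect this structure. Write $(-)^{h\T}$ for pushforward to $\Spec R/\Gm$.

The heart of $\QCoh(B\T)$ consists of graded $R$-modules with trivial action. By Cartier duality, $H^*(\T,\OO)=\operatorname{Ext}^*_{R[\![x]\!]}(R,R)$ is exterior on one class. So the cobar construction gives $H^*(R^{h\T})=R[t]$, with $t$ of degree $2$ and weight $-1$. More generally, $H^*(F^{h\T})=F[t]$ for a free graded module $F$. Isomorphisms $f$ with $f'(0)=1$ preserve $t$. Put $E^{t\T}=E^{h\T}[t^{-1}]$.

Call $E\in\QCoh(B\T)$ \emph{cellular} if it is a finite iterated extension of shifts of free graded modules. This holds if $E$ has finitely many nonzero homotopy groups, each of them free. On cellular objects, $(-)^{h\T}$ is symmetric monoidal as a functor to $R^{h\T}$-modules, commutes with base change in $R$, and satisfies $E^{h\T}/t=E$. Each of these claims reduces by d\'evissage to the case of a free module.

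If $S$ is smooth over $k$, or is a finitely generated polynomial ring over $W$, then its filtered Hochschild homology is cellular. The weight $j$ parts of $\Hdg(S)^{h\T_0}$ and $\Hdg(S)^{t\T_0}$ are $\Omega_S^{\geq j}[2j]$ and $\Omega_S^\bullet[2j]$, naturally and multiplicatively. See \cite[Theorem 5.4.1]{MRT22}, \cite[\S6.3]{Rak20}, and \cite{Ant19}. For a smooth variety we obtain maps of filtered complexes
\begin{equation}\label{eq:three}
\HH_\fil(X/k)\longleftarrow\HC^-_\fil(X/k)\longrightarrow\HP_\fil(X/k),
\end{equation}
where the second and third terms are $(-)^{h\T}$ and $(-)^{t\T}$ of the first. By the same references, the spectral sequence of $\HP_\fil$ is the de Rham--$\HP$ spectral sequence. The automorphism $x+sx^p$ defines compatible operations $P^a$ on the three associated gradeds. They commute with $t$, and so they act on $H^*_\dR(X/k)$. For $P^1$ this action is constructed in \cite[\S5.5]{Mun}.

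\subsection{A crystalline lift with a logarithm}

We follow the strategy of \cite{PV19}: regard $X$ as a $W$-scheme, and cancel the contribution of $k/W$ with a divided power Poincar\'e lemma. We need the construction to be functorial in the formal group. Working with an uncompleted theory also lets us include $p=2$.

Let $R$ be a graded $W$-algebra that is flat over $W$, and put $\mathbf 1=R^{t\T}$. For an animated $W$-algebra $S$, define $\LP(S)$ by left Kan extension of $S\mapsto\HH^\mu(S/W)_R^{t\T}$ from finitely generated polynomial rings. By \S\ref{sec:circle}, this functor to commutative $\mathbf 1$-algebras preserves coproducts of polynomial rings. Hence it preserves all colimits. It also commutes with base change in $R$.

\begin{lemma}\label{lem:aug}
There is a map of $\mathbf 1$-algebras $\epsilon:\LP(k)\to\mathbf 1$ whose composite with $\mathbf 1\to(R/p)^{t\T}$ is induced by $\HH(k/W)\to\HH(k/k)$. The map and this identification are compatible with isomorphisms of formal groups, and with base change between flat $W$-algebras.
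\end{lemma}

\begin{proof}
Let $\Gamma=W[x^j/j!:j\geq1]$. By the HKR filtration, the algebra $E=\HH^\mu(\Gamma/W)_R$ has $\pi_0=R\otimes\Gamma$ and $\pi_1=R\otimes\Omega^1_{\Gamma/W}(1)$.

Consider the connective objects of $\QCoh(B\T)$ for which $\pi_0=0$ and $\pi_1$ is $p$-power torsion. They are closed under colimits, extensions, and tensor products with connective objects. The truncation functor that kills them is therefore a monoidal localization of the category of connective objects \cite[Proposition 2.2.1.9]{Lur17}. Applying it to $E$ gives a commutative $E$-algebra $\cD$, through which every algebra map from $E$ to a discrete algebra factors uniquely.

The quotient of $\Omega^1_{\Gamma/W}$ by its torsion is $\Gamma\,dx$. So the only nonzero homotopy groups of $\cD$ are
\[ \pi_0\cD=R\otimes\Gamma,\qquad \pi_1\cD=R\otimes\Gamma\,dx. \]
In particular $\cD$ is cellular, and its formation commutes with base change between flat $W$-algebras.

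We claim that $\mathbf 1\to\cD^{t\T}$ is an equivalence. By base change, we may take $(R,\mu)=(W[\lambda],\lambda)$. The Postnikov triangle of $\cD$ gives a boundary map
\[ (R\otimes\Gamma)[t^{\pm1}]\to(R\otimes\Gamma\,dx)[t^{\pm1}], \]
which is $R[t^{\pm1}]$-linear. Since $t\,dx$ has weight zero, this map does not involve $\lambda$. By Theorem \ref{thm:MRT} it is $\pm t\,d$ on $W[x]$. The target is torsion-free, so the same holds on $\Gamma$. The map $d:\Gamma\to\Gamma\,dx$ is surjective with kernel $W$, which proves the claim.

Now $k=W\otimes_{W[x]}W$, for the maps $x\mapsto0$ and $x\mapsto p$. Both maps extend to $\Gamma$. The extensions agree modulo $p$, because $p$ divides $p^j/j!$ for $j\geq1$. They give two algebra maps $\cD\to R$ that agree after projection to $R/p$. Define $\epsilon$ to be
\[ \LP(k)=\mathbf 1\otimes_{\LP(W[x])}\mathbf 1\longrightarrow\mathbf 1\otimes_{\cD^{t\T}}\mathbf 1\simeq\mathbf 1. \]
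The canonical map $\LP(k)\to(R/p)^{t\T}$ factors through the second tensor product, as required. Every step is functorial in the pair $(R,G_\mu)$.
\end{proof}

\begin{proposition}\label{prop:crys}
For a smooth variety $X/k$, there is an object $M\in\Dgr(W[\lambda])$ with a logarithm such that:
\begin{enumerate}
\item $M_0\otimes W_N\simeq\bigoplus_{j\in\Z}R\Gamma_\crys(X/W_N)[2j](j)$, compatibly in $N$;
\item there is a map $\gamma:M\otimes_Wk\to\HP_\fil(X/k)$ whose associated graded is the equivalence in i for $N=1$, and which is compatible with Steenrod operations.
\end{enumerate}
\end{proposition}

\begin{proof}
For a smooth $k$-algebra $S$, put
\[ M^\mu_R(S)=\LP(S)\otimes_{\LP(k),\epsilon}\mathbf 1. \]
By Lemma \ref{lem:aug}, the natural map $\LP(S)\to\HH^\mu(S/k)_{R/p}^{t\T}$ induces
\[ \gamma:M^\mu_R(S)\otimes_Wk\to\HH^\mu(S/k)^{t\T}_{R/p}. \]
Both $M^\mu_R(S)$ and $\gamma$ are compatible with isomorphisms of formal groups, and with base change between flat $W$-algebras. Extend them to $X$ using a finite affine cover, and let $M=M^\lambda_{W[\lambda]}(X)$. Then $M_0=M^0_W(X)$, and the isomorphism $\log_\lambda$ over $W\otimes\Lambda$ gives a logarithm on $M$. The map $\gamma$ intertwines this logarithm with $\log_\lambda^*$ on $\HP_\fil$, so it intertwines their base changes to $k[s]$.

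It remains to identify $M_0$, so let $(R,\mu)=(W,0)$. By $t$-periodicity it suffices to consider weight zero. There $\LP(S)$ is the uncompleted derived de Rham complex $\dR_{S/W}$.

The maps $\Omega^\bullet_{Q/W}\to R\Gamma_\crys((Q/p)/W)$, for polynomial rings $Q$, induce a natural algebra map $\dR_{S/W}\to R\Gamma_\crys(S/W)$. We claim that for $S=k$ this map is $\epsilon$. The cofiber of $W\to\Omega^\bullet_{W[x]/W}$ is a torsion module in degree one. The bar construction therefore shows that
\[ \dR_{k/W}=W\otimes_{\Omega^\bullet_{W[x]/W}}W \]
is connective and becomes $W[1/p]$ after inverting $p$. So it has only one $W$-algebra map to $W$, up to contractible choice, and the claim follows.

We thus obtain a natural map
\[ \dR_{S/W}\otimes_{\dR_{k/W},\epsilon}W\to R\Gamma_\crys(S/W). \]
By base change and the K\"unneth formula, its source reduces modulo $p$ to $\dR_{S/k}$. The reduction of the map is the canonical map $\dR_{S/k}\to\Omega^\bullet_{S/k}$, which is also the weight zero part of $\gamma$. This is an equivalence because $S$ is smooth \cite[Corollary 3.10]{Bha12}. Hence the displayed map is an equivalence modulo every $p^N$.
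\end{proof}

\subsection{Proofs of Theorems \ref{thmB}.ii--iii and \ref{thmC}.ii}

\begin{proof}[Proof of Theorem \ref{thmB}.ii--iii]
Let $M$ be as in Proposition \ref{prop:crys}. The spectral sequence of $M\otimes k$ is the de Rham--$\HP$ spectral sequence. Apply Proposition \ref{prop:key} to $M\otimes W_{n+1}$, with $l=1$ and $\alpha=n$. Part ii follows as in the proof of Theorem \ref{thmA}.

For part iii, consider the maps of $E_2$-pages induced by \eqref{eq:three}. By Hodge--de Rham degeneration, the right-hand map is injective, with image $\mathrm{Fil}^jH^*_\dR$ in weight $j$. The left-hand map is the projection onto $\mathrm{gr}^jH^*_\dR$. Injectivity and induction on $r$ show that the differentials of $\HC^-_\fil$ vanish for $r\le n(p-1)$, and that the next one is the restriction of the operator in part ii. Surjectivity transfers both statements to $\HH_\fil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}.ii]
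The $E_2$-page of the de Rham--$\HP$ spectral sequence is $2$-periodic and finite-dimensional in each degree. Let $c_1\le c_2\le\cdots$ be the lengths of its differentials leaving degrees $0$ and $1$. Apply the proof of Theorem \ref{thmC}.i to the object $M$ of Proposition \ref{prop:crys} in each of these two degrees, and merge the lists. This gives
\begin{equation}\label{eq:c}
c_1+\dots+c_l\geq a_1+\dots+a_l.
\end{equation}

The class $t$ identifies $k[\lambda]^{h\T}$ with $k[\lambda,t]$ as an associative $k[\lambda]$-algebra. The module $\HC^-_\fil(X/k)$ vanishes in weights above $\dim X$, and both $\lambda$ and $t$ have negative weight. Descending induction on the weight therefore gives a minimal semifree model $(H[\lambda,t],D(\lambda,t))$, where $H$ is the Hodge cohomology of $X$. In a bihomogeneous basis, every minor of $D(\lambda,t)$ is bihomogeneous, so it is a scalar multiple of a monomial. Hence any power of $\lambda$ that divides a minor of $D(\lambda,1)$ also divides the same minor of $D(\lambda,0)$.

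The matrix $D(\lambda,1)$ computes the $2$-periodic complex $\HP_\fil$. The rank of $D(0,1)$ is $\frac12(\dim H-\dim H^*_\dR)=\sigma$. So the elementary divisors of $D(\lambda,1)$ over $k[\![\lambda]\!]$ are $\sigma$ units followed by the $\lambda^{(p-1)c_i}$. The matrix $D(\lambda,0)$ is a minimal model of $\HH_\fil$, so its elementary divisors are the $\lambda^{(p-1)b_i}$. Comparing minors of size $\sigma+l$ gives $b_1+\dots+b_{\sigma+l}\geq c_1+\dots+c_l$. Combine this with \eqref{eq:c}.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $k$ is algebraically closed. We first compute with stacks and then approximate them by projective varieties, following the method of \cite{ABM21}. For a smooth stack, the complete filtered complex $\HH_\fil$ is defined by descent \cite[Definition 3.1]{ABM21}. The operations $P^a$ extend by descent as well.

\subsection{Weighted projective stacks}

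Let $e=(e_1,\dots,e_m)$ be a sequence of nonnegative integers, not all zero. Put $n=\sum e_i$ and $w=\sum p^{e_i}$. Let
\[ \cX_e=[(\mathbb A^m_W\setminus0)/\Gm], \]
where the coordinate $x_i$ has weight $p^{e_i}$. Let $\cL$ be the tautological line bundle. For $e=(1)$ this stack is $B\mu_p$, the example of \cite{ABM21}.

\begin{lemma}\label{lem:stack}
Let $z=c_1(\cL)$.
\begin{enumerate}
\item The Hodge cohomology of $\cX_e/W$ is $W[z]/(p^nz^m)$. Consequently the Hodge cohomology over $W_n$ is free. Over $k$ it is $k[z]\oplus k[z]y$, where $y\in H^{m-1}(\wedge^mL)$ and $\beta_ny=z^m$.
\item In the HKR spectral sequence of the special fiber, $d_r=0$ for $r\le w-m$, and $d_{w-m+1}(y)=z^w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=\bigoplus\cL^{-p^{e_i}}$. The cotangent complex $L$ is the map $E\to\OO$ with components $p^{e_i}x_i$, placed in degrees $0$ and $1$. So $\wedge^jL$ is the Koszul complex $\wedge^jE\to\dots\to E\to\OO$, in degrees $0,\dots,j$.

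The monomial basis for the cohomology of $\mathbb A^m\setminus0$ shows that $R\Gamma(\wedge^aE)$ is $W$ for $a=0$, is $W[1-m]$ for $a=m$, and is zero otherwise. The term $a=0$ contributes $z^j$, being pulled back from $B\Gm$. Thus $R\Gamma(\wedge^jL)[j]$ is $Wz^j$ for $j<m$, and is a complex $W\to Wz^j$ in degrees $-1$ and $0$ for $j\geq m$.

The endomorphism $\operatorname{diag}(p^{e_i})$ of $E$ maps our Koszul complex to the Koszul complex of $(x_1,\dots,x_m)$, which is exact. This map is $1$ on $\OO$ and $p^n$ on $\wedge^mE$. So the differential $W\to Wz^j$ is $p^n$ times a unit, which proves i.

By i, $\HH_\fil(\cX_e/W)$ is a discrete, complete filtered ring with associated graded $W[z]/(p^nz^m)$. Under the trace map from $K_0$, the class $\zeta=[\cL]-1$ lands in filtration one and has leading term $z$ (we normalize the sign of $c_1$ in this way). Exactness of the Koszul complex of the $x_i$ shows that
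\[ f=\prod_i\bigl((1+\zeta)^{p^{e_i}}-1\bigr) \]
maps to zero. The leading term of $f$ in $W[\![\zeta]\!]$ is $p^n\zeta^m$. Comparing associated gradeds, we see that $\HH_\fil(\cX_e/W)$ is the filtered complex
\[ W[\![\zeta]\!]\,y\to W[\![\zeta]\!],\qquad y\mapsto f, \]
with $y$ in filtration $m$. Modulo $p$ we have $f=\zeta^w$, which proves ii.
\end{proof}

\subsection{Projective approximation}

Fix integers $N>d\geq1$. Let $\Gm^2$ act on $U=(\mathbb A^m\setminus0)\times(\mathbb A^{2N}\setminus0)$, giving the coordinates
\[ x_i,\qquad u_1,\dots,u_N,\qquad v_1,\dots,v_N \]
the characters $(p^{e_i},0)$, $(0,1)$, and $(1,1)$ respectively. The quotient $\cY=[U/\Gm^2]$ is a projective bundle over $\cX_e$. Its Hodge cohomology is free over that of $\cX_e$ on $1,h,\dots,h^{2N-1}$. Here $h$ is the Chern class of a line bundle, so it is a permanent cycle.

\begin{lemma}\label{lem:approx}
There is a smooth projective $\tilde X/W$ of relative dimension $d$ with a map to $\cY$, whose special fiber $X$ has the following properties.
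\begin{enumerate}
\item The map $H^i(\cY_k,\wedge^jL)\to H^i(X,\Omega^j)$ is bijective for $i+j<d$ and injective for $i+j=d$.
\item The Hodge cohomology of $\tilde X\otimes W_n$ is free.
\item If $d\geq2w$, then $d_{w-m+1}(y)\neq0$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $U$ is both the stable and the semistable locus for the character $\chi=(2,1)$. So the coarse space $Y$ of $\cY$ is a projective GIT quotient. The action is free where $u\neq0$ and $v\neq0$. Hence $\cY\to Y$ is an isomorphism outside a closed subset of codimension $N$ in each fiber.

Put $c=\dim Y_k-d$, and take $\nu$ large and divisible. By Bertini's theorem, $c$ general sections of $\OO(\nu\chi)$ cut out a smooth $d$-fold $X\subset Y_k$. It misses the closed subset because $d<N$. Lift the sections to $W$. Their zero locus $\tilde X$ is projective, and along its special fiber it is smooth over $W$ and misses the closed subset. By properness it has both properties everywhere.

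i. The cohomology of $\OO_U$ has a basis of monomials in which the exponents of $x$ are all negative or all nonnegative, and likewise for the exponents of $(u,v)$. Fix a character $\kappa$. For large $\nu$, such a monomial of character $\kappa-\nu\chi$ has negative exponents in $(u,v)$, as the second coordinate shows. The difference of the two coordinates then shows that it has negative exponents in $x$. So $\OO(\kappa-\nu\chi)$ has cohomology on $\cY_k$ only in degree $c+d$.

Each $\wedge^jL_{\cY_k}$ is a complex of sums of line bundles in nonnegative degrees. We may therefore assume that $R\Gamma(\cY_k,\wedge^jL_{\cY_k}(-a\nu\chi))$ lies in degrees $\geq c+d$ for all $a\geq1$ and $j\le d$. By the Koszul resolution of $\OO_X$, the following lie in degrees $\geq d$:
\begin{itemize}
\item the cone of $R\Gamma(\cY_k,\wedge^jL_{\cY_k})\to R\Gamma(X,\wedge^jL_{\cY_k}|_X)$;
\item the complexes $R\Gamma(X,\wedge^jL_{\cY_k}(-a\nu\chi)|_X)$ for $a\geq1$.
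\end{itemize}
By the conormal triangle, the cone of $\wedge^jL_{\cY_k}|_X\to\Omega^j_X$ is an iterated extension of copies of $\wedge^{j-a}L_{\cY_k}(-a\nu\chi)|_X[a]$ with $1\le a\le j$. Its cohomology thus lies in degrees $\geq d-j$. This proves i.

ii. Let $(C^{\bullet,j},\partial)$ be a minimal model of $R\Gamma(\tilde X,\Omega^j)$ over $W$. For $i+j<d$, every class in $H^i(X,\Omega^j)$ comes from $\cY_k$, so it lifts modulo $p^n$ by Lemma \ref{lem:stack}. Then $C^{i,j}/p^n$ is generated by cocycles, so $p^n$ divides $\partial$ on $C^{i,j}$. By Serre duality, $\partial$ on $C^{i,j}$ is the transpose of $\partial$ on $C^{d-i-1,d-j}$, up to isomorphism. This covers the range $i+j\geq d$.

iii. By naturality, $y$ survives to page $w-m+1$ and maps to $z^w$. This class is nonzero in $H^w(X,\Omega^w)$ by i. Any differential into that group starts from some $H^{j-1}(X,\Omega^j)$ with $j<w$. By i these groups come from $\cY_k$, where all differentials before page $w-m+1$ vanish. So $z^w$ is still nonzero on page $w-m+1$.
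\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}.iii]
Apply Lemma \ref{lem:approx} with $e=(1,\dots,1)$, $m=n$, and $d=2np$. Then $w-m+1=n(p-1)+1$.
\end{proof}

In particular, the formula of Theorem \ref{thmA} can be nonzero on pages that are not powers of $p$, contrary to \cite[Conjecture 5.2.2]{Mun}.

\subsection{The limits of such formulas}

\begin{proposition}\label{prop:nogo}
For every $d\geq2(p^3+p)$, there are two smooth projective $W$-schemes of relative dimension $d$, with special fibers $X$ and $X'$, that have the following properties.
\begin{enumerate}
\item In the range $i+j<d$, there is an isomorphism $H^i(X,\Omega^j)\cong H^i(X',\Omega^j)$ compatible with products, all Bocksteins, and all operations $P^a$.
\item A class in $H^1(X,\Omega^2)$ supports a nonzero $d_{2p^2-1}$, while the corresponding class on $X'$ survives to the later page $p^3+p-1$.
\end{enumerate}
\end{proposition}

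\begin{proof}
Apply Lemma \ref{lem:approx} with $e=(2,2)$ and with $e=(1,3)$. The class $y$ then has the behavior stated in ii. In the range $i+j<d$, both Hodge cohomology rings are $k[z,h]\oplus k[z,h]y$, with $y^2=0$. The classes $z$ and $h$ lift to $W$, and the only nonzero Bockstein is given by $\beta_4(gy)=gz^2$ for $g\in k[z,h]$. The values of $P^a$ on $z$ and $h$ are pulled back from $B\Gm$, so they are the same in both cases. Since $P_s$ is multiplicative, it remains to show that $P^ay=0$ for $a>0$.

The identity of $\mathbb A^2$ and the $p$th power map of $\Gm$ define a map $\pi:\cX_e\to\cX_{e-(1,1)}$. Let $y'$ and $z'$ be the classes of Lemma \ref{lem:stack} on the special fiber of the target. Then $\pi^*z'=pz=0$. Both $y$ and $y'$ are detected by nonzero multiples of $dx_1\,dx_2/(x_1x_2)\in H^1(\wedge^2E)$, so $\pi^*y'$ is a nonzero multiple of $y$. For degree reasons, $P^ay'$ is a multiple of $z'^{a(p-1)}y'$. Its pullback is zero for $a>0$.
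\end{proof}

Any fixed expression in products, Bocksteins, and Steenrod operations involves only a bounded range of $i+j$. Since $d$ can be arbitrarily large, no such expression computes $d_{2p^2-1}$ for all smooth projective varieties that lift to $W$.

\section{Future work}\label{sec:future}

\subsection{Higher-order operations}
The identity $D=\Psi D_0\Psi^{-1}$ involves the whole logarithm, but we have used only its reduction modulo $(p,\lambda)$. By Proposition \ref{prop:nogo}, its reductions modulo higher powers of this ideal carry new information. Describing them as higher-order operations might give formulas in the cases where the inequality of Theorem \ref{thmC}.i is strict.

\subsection{The Nygaard filtration}
Beyond page $p$, our formula for the HKR differentials of a non-liftable variety assumes Hodge--de Rham degeneration. We do not know how to remove this assumption. A natural approach is to construct a logarithm on the motivic filtration of $\mathrm{TC}^-(X)$, whose graded pieces record the Nygaard filtration. This might also allow a comparison of the $P^a$ with the operations of \cite{CF25}.

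\end{document}
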